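\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\psr}{psr}
\newcommand{\sat}{\operatorname{sat}_{\mathcal P}}

\title{Sharp Upper Bounds for Saturated Partial Embeddings\\ via an Unlabeled Separator Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The plane-saturation number $\sat(G)$ of a planar graph $G$ is the least number of edges in a crossing-free drawing of an unlabeled subgraph of $G$ that cannot be extended to a larger such drawing. We determine how large this number can be when the number $n$ of vertices is large. Over all planar graphs the maximum is $2n-3$, attained only by $K_{1,1,n-2}$. Over maximal planar graphs it is $3n/2+O(1)$, and at most two graphs come close; the best previous upper bound was $(3-1/26+o(1))n$. Over planar graphs of bounded degree it is $n+o(n)$. The main tool is a separator theorem that does not depend on vertex labels: every planar graph has a subgraph of any prescribed size \emph{all of whose copies} have only $O(n/\log n)$ boundary vertices.
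\end{abstract}

\section{Introduction}

Saturation problems ask how small a structure can be if nothing can be added to it. For abstract graphs, the classical result is the theorem of Erd\H{o}s, Hajnal, and Moon~\cite{EHM} on graphs that are maximal without a clique of given size. Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth~\cite{KPRT} studied such questions for topological graphs. Clifton and Salia~\cite{CSa} asked how soon one can get stuck when drawing a given planar graph edge by edge.

\begin{definition*}
Let $G$ be a planar graph. A plane graph $H$ isomorphic to a subgraph of $G$ is a \emph{plane-saturated subgraph} of $G$ if no edge can be added to the drawing, without a crossing, so that the result is still isomorphic to a subgraph of $G$. The \emph{plane-saturation number} $\sat(G)$ is the minimum of $e(H)$ over all such $H$, and the \emph{plane-saturation ratio} is $\psr(G)=\sat(G)/e(G)$.
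\end{definition*}

As observed in~\cite{CSa}, we may require $v(H)=v(G)$, and we always do so. Clifton and Salia proved the sharp lower bound $\psr(G)>1/16$ for twin-free planar graphs. That result describes the graphs that are easiest to draw badly. Here we consider the opposite extremal problem: how badly can \emph{every} planar graph be drawn?

For maximal planar graphs on $n$ vertices, Clifton and Simon~\cite{CSi} solved the labeled version of this problem, in which each drawn vertex is told which vertex of $G$ it represents. There the answer is $n+O(1)$. In the original, unlabeled version they proved that the double wheel $\overline{K_2}\vee C_{n-2}$ has plane-saturation number at least $3n/2-3$, where $\vee$ denotes the join. They asked whether the trivial upper bound $3n-6$ can be improved by a linear term. Bar\'at, Bl\'azsik, Keszegh, and Zheng~\cite{BBKZ} showed that it can, with the bound $(3-1/300)n$, which improves to $(3-1/26+o(1))n$ for large $n$. We close the gap up to an additive constant.

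\begin{theorem}\label{thm:tri}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$. Every maximal planar graph $G$ on $n$ vertices satisfies
\[
\sat(G)\le \frac32 n+4.
\]
Moreover, $\sat(G)\le(\frac32-c)n$ unless $G$ is $\overline{K_2}\vee C_{n-2}$ or $K_2\vee P_{n-2}$.
\end{theorem}

Together with the lower bound from~\cite{CSi}, this shows that the largest plane-saturation ratio of a maximal planar graph on $n$ vertices is $1/2+O(1/n)$. Sparser graphs can have a larger plane-saturation number.

\begin{example}\label{ex:book}
Let $G=K_{1,1,n-2}$, with universal vertices $x$ and $y$, and regard a plane-saturated $H$ as a spanning subgraph of $G$. Every cycle of $G$ passes through both $x$ and $y$. Hence, whether or not $H$ is a forest, every face of $H$ is incident with both of them, and any missing edge can be drawn. Thus $\sat(G)=e(G)=2n-3$.
\end{example}

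This is the unique extremal graph.

\begin{theorem}\label{thm:planar}
For sufficiently large $n$, every planar graph $G$ on $n$ vertices satisfies $\sat(G)\le 2n-3$, with equality only for $K_{1,1,n-2}$.
\end{theorem}

Both extremal examples have vertices of linear degree. When the degrees are small, one can get stuck after drawing about as many edges as a spanning tree has.

\begin{theorem}\label{thm:low}
There is a constant $a>0$ such that every planar graph $G$ on $n$ vertices with maximum degree at most $n^a$ satisfies $\sat(G)\le n+O(n^{1-a})$.
\end{theorem}

This is asymptotically sharp, since a tree has plane-saturation number $n-1$.

The natural strategy for these bounds is to draw a part of $G$ with about $n$ edges and few boundary vertices, and then to put the other vertices into different faces. The planar separator theorem~\cite{LT} supplies such a part. However, the drawing does not record which copy of that part was intended.

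\begin{example}
In a complete binary tree, a branch at the root is joined to the rest of the tree by one edge. The same graph also occurs as the subtree of all non-leaves. About half of the vertices of this second copy have neighbors outside it.
\end{example}

We therefore need a subgraph that has a small boundary wherever it is placed. An \emph{embedding} of a graph $F$ in $G$ is an injection $\phi:V(F)\to V(G)$ that maps edges to edges. A vertex $v$ of $F$ is \emph{closed} if $d_G(\phi(v))=d_F(v)$ for every embedding $\phi$, and \emph{open} otherwise.

\begin{theorem}\label{thm:sep}
For every planar graph $G$ on $n\ge2$ vertices and every integer $0\le m\le e(G)$, there is a subgraph of $G$ with exactly $m$ edges and $O(n/\log n)$ open vertices. If $G$ has maximum degree at most $n^a$, where $a>0$ is an absolute constant, the bound improves to $O(n^{1-a})$.
\end{theorem}

We use three ideas from earlier work. Identifying vertices of large degree by stars, and hiding the stars in a face, comes from the construction in~\cite{CSa}. Placing isolated vertices in distinct faces is used in~\cite{BBKZ}. Growing a ball until it stops expanding is a standard technique that goes back at least to Awerbuch~\cite{Aw}. We also need the following lemma.

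\begin{lemma}[Lipton and Tarjan~{\cite[Lemma 2]{LT}}]\label{lem:LT}
Suppose a planar graph with non-negative vertex weights has a spanning tree of radius at most $\ell$. Then one can delete at most $2\ell+1$ vertices so that each remaining component has at most $2/3$ of the total weight.
\end{lemma}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges, and $d_G(v)$ for the degree of $v$. The path and cycle on $k$ vertices are $P_k$ and $C_k$. Logarithms are natural and all implicit constants are absolute. We freely use that a planar graph on $k$ vertices has at most $3k$ edges, and at most $2k$ if it is bipartite. To \emph{saturate} an $n$-vertex plane graph that embeds in $G$ is to add edges, in any way, until it is plane-saturated.

Section~\ref{sec:sep} contains the proof of Theorem~\ref{thm:sep}. Section~\ref{sec:planar} turns its subgraphs into drawings and proves Theorems~\ref{thm:planar} and~\ref{thm:low}. Theorem~\ref{thm:tri} is proved in Section~\ref{sec:tri}, and Section~\ref{sec:conc} lists open problems.

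\section{Proof of Theorem~\ref{thm:sep}}\label{sec:sep}

\subsection{Preliminaries}

From now on, $G$ is a planar graph on $n$ vertices and $n$ is large. Let $\varepsilon=n^{-a}$, where $a$ is a small absolute constant to be fixed in Subsection~\ref{sub:stages}. The numbers $|\{v:d_G(v)>D\}|$ for $D\ge1$ add up to at most $6n$. By comparison with the harmonic series, there is an integer $D\in[n^{7a},n^{8a}]$ for which
\[
X=\{v:d_G(v)>D\}\qquad\text{satisfies}\qquad D|X|=O(n/\log n).
\]
Put
\[
G'=G-X,\qquad \eta=\varepsilon n+D|X|.
\]
Then $\eta=O(n/\log n)$ and $D\le\eta$. If $G$ has maximum degree at most $n^a$, then $X=\emptyset$ and $\eta=n^{1-a}$.

We grow a graph $K$ by operations of one kind: choose an embedding of $K$ in $G$, identify $K$ with its image, and add some vertices and edges of $G$ to it. The vertices and edges of $K$ are called \emph{known}. We adopt the following convention.
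\begin{quote}
Unless one embedding has been singled out, an assertion about known vertices is an assertion about their images under \emph{every} embedding of the current graph $K$.
\end{quote}
An embedding of a later graph restricts to an embedding of an earlier one. Hence such assertions, once true, stay true.

Initially, $K$ consists of $D+1$ edges at each vertex of $X$. Every embedding then maps $X$ into $X$, and hence onto $X$. All other known vertices therefore lie in $G'$.

A known vertex $v\notin X$ is \emph{complete} if all edges of $G'$ at $v$ are known. We can always \emph{complete} $v$: choose an embedding that maximizes the degree of $v$ in $G'$, and add all edges of $G'$ at $v$. This adds at most $D$ edges.

\subsection{Sweeping a ball}

Fix a known vertex $r\notin X$ and an integer $\ell\ge2$. The \emph{depth} of a vertex is its distance from $r$ in $G'$. Let $\Gamma$ be the subgraph of $G'$ induced by the vertices of depth at most $\ell$. Both depend on the embedding. Our aim is to complete every vertex of $\Gamma$ while keeping the unfinished work small at all times.

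We maintain a known set $Z\subseteq V(\Gamma)$ that contains $r$ and is connected in $K$. Its vertices are complete, and their depths do not depend on the embedding. If $C$ is a union of components of $\Gamma-Z$, its \emph{frontier} $\partial C$ is the set of its vertices with a neighbor in $Z$. Since $\Gamma$ is connected, $\partial C$ determines $C$. A \emph{region} $C$ is given by a set of known vertices that is the frontier of a union of components under every embedding. We explore a region by two types of queries.

\medskip\noindent\textbf{Depth query.}
Let $v$ be a known vertex that lies in $C$ whenever it lies in $\Gamma$. If no embedding puts $v$ in $\Gamma$, do nothing. Otherwise, choose an embedding that minimizes the depth of $v$, and add a shortest path from $v$ to $r$, up to its first vertex in $Z$. We call this the \emph{descending path} of $v$.

The added path bounds the depth of $v$ from above in every embedding, and minimality bounds it from below. Thus $v$ now lies in $C$, and the depths along the path are independent of the embedding and decrease by one at each edge.

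\medskip\noindent\textbf{Path query.}
Let $A,B,T$ be disjoint known subsets of $C$. If no embedding has an $A$--$B$ path in $C-T$, do nothing. Otherwise, choose an embedding and such a path $Q$ of the smallest possible length. Add $Q$, and for each of its vertices add a shortest path to $r$, up to its first vertex in $Z$. The latter paths keep $Q$ inside $\Gamma$. So $Q$ is now a shortest $A$--$B$ path in $C-T$ under every embedding.

\medskip
A depth query adds at most $\ell$ edges. For a path query, note that every vertex of $C-T$ is within distance $\ell$, in $C-T$, of a vertex of $\partial C$ or a neighbor of $T$: follow a shortest path towards $r$. A ball of radius $\ell$ contains at most $2\ell+1$ vertices of a shortest path. Hence a path query adds at most
\begin{equation}\label{eq:cost}
(\ell+1)(2\ell+1)\bigl(|\partial C|+D|T|\bigr)
\end{equation}
edges. All edges added by either query have an end in $C$ and lie within $C\cup Z$.

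The next lemma is the heart of the proof. It replaces a small separator that may vary with the embedding by a slightly larger one that works for all embeddings. Put
\[
w=2\ell+1,\qquad N=2\ell(w+1),\qquad \Lambda=4\ell(N+1).
\]

\begin{lemma}\label{lem:pair}
Let $A,B$ be disjoint known subsets of a region $C$, each connected in $K$. With a number of queries polynomial in $\ell$, we can reach one of the following outcomes.
\begin{itemize}
\item[(i)] No set of at most $w$ vertices outside $A\cup B$ separates $A$ from $B$ in $\Gamma$.
\item[(ii)] A known set $T\subseteq C\setminus(A\cup B)$ with $|T|\le(w+N)\Lambda$ separates $A$ from $B$ in $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $T_0=\emptyset$. As long as a path query for $A,B,T_0$ returns a path of length less than $\Lambda$, add its interior to $T_0$. If we meet a path of length one, or find $w+1$ paths, we stop with outcome (i). Otherwise, $T_0$ ends up as the union of at most $w$ path interiors, and every $A$--$B$ path in $C-T_0$ has length at least $\Lambda$.

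Let $A_0=A$, $B_0=B$, and $\Lambda_i=\Lambda-4\ell i$. We construct disjoint known sets $A_i,B_i,T_i\subseteq C$ such that $A_i$ and $B_i$ are connected in $K$ and
\begin{equation}\label{eq:far}
\text{every $A_i$--$B_i$ path in $C-T_i$ has length at least $\Lambda_i$.}
\end{equation}
Given these sets for some $i\le N$, make a path query. If there is no path, stop. Otherwise let $Q=q_0q_1\dots q_L$ be the path returned, with $q_0\in A_i$. Note that $L\ge\Lambda_i\ge4\ell$.

Let $R$ be the subpath $q_{2\ell}\dots q_{\Lambda_i-2\ell}$. Make depth queries for its vertices, and let $y$ be one of minimum depth. Let $P$ be the part of the descending path of $y$ that precedes its first vertex in $Z\cup T_i$. If $P$ meets $Q$ in a vertex $y'\ne y$, extend $R$ along $Q$ up to $y'$, and choose $y$ and $P$ again in the same way.

Since $Q$ is a shortest path in $C-T_i$, the number of vertices added in such an extension is at most the resulting decrease in the minimum depth on $R$. Depths in $C$ lie between $1$ and $\ell$, so fewer than $\ell$ vertices are added in total. We end with $P\cap Q=\{y\}$ and $R=q_\alpha\dots q_\beta$, where
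\[
\alpha>\ell,\qquad L-\beta>\ell,\qquad \beta-\alpha\ge\Lambda_{i+1}.
\]
In $C-T_i$, the vertex $y$ has distance greater than $\ell$ from $A_i\cup B_i$, so $P$ avoids these sets. Define $M_{i+1}=V(R)\cup V(P)$ and
\[
T_{i+1}=T_i\cup M_{i+1},\qquad A_{i+1}=A_i\cup\{q_j:j<\alpha\},\qquad B_{i+1}=B_i\cup\{q_j:j>\beta\}.
\]
These three sets are disjoint, and $|M_{i+1}|\le\Lambda$. By the minimality of $Q$, every $A_{i+1}$--$B_{i+1}$ path in $C-T_i$ has length at least $\beta-\alpha$. So \eqref{eq:far} is maintained. If we stop at some $i\le N$, then $T_i$ gives outcome (ii).

Suppose instead that $M_1,\dots,M_{N+1}$ are all constructed. We form a rooted forest whose nodes are disjoint connected sets. The roots are $Z$ and the at most $w$ path interiors forming $T_0$. The other nodes are the sets $M_i$. The parent of $M_i$ is the node containing the vertex that follows its path $P$ on the descending path. That vertex has smaller depth than every vertex of $M_i$. Hence a path from a leaf of the forest to a root contains at most $\ell$ of the sets $M_i$.

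Since $N+1>2\ell(w+1)$, some tree of the forest has three non-root leaves. The union of its other nodes is connected and adjacent to each of these leaves. So are $A_{N+1}$ and $B_{N+1}$. This is a $K_{3,3}$ minor in $K$, a contradiction.
\end{proof}

Let $k=3w+1$ and $s=16k^2D^4(w+N)\Lambda$. It is important that $s$ depends only on $\ell$ and $D$.

\begin{lemma}\label{lem:split}
Let $U$ be a known subset of a region $C$. With a number of queries polynomial in $\ell$, $D$, and $|U|$, we can find a known set $S\subseteq C$ with $|S|\le s$ such that every component of $C-S$ contains at most $|U|/(2D)$ vertices of $U$.
\end{lemma}

\begin{proof}
Let $\mu=\lfloor |U|/(2kD^2)\rfloor$. If $\mu=0$, take $S=U$. Otherwise start with $S=\emptyset$ and repeat the following.

Make path queries for all pairs in $U\setminus S$, so that the partition of $U\setminus S$ by components of $C-S$ becomes independent of the embedding. If every class has at most $|U|/(2D)$ vertices, we are done. If not, $K$ contains a tree in $C-S$ with at least $kD\mu$ vertices of $U$ and maximum degree at most $D$. Root it, and repeatedly cut off a minimal rooted subtree with at least $\mu$ vertices of $U$. Each such subtree has at most $D\mu$ vertices of $U$, so we obtain $k$ disjoint subtrees. Apply Lemma~\ref{lem:pair} to every pair of them.

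Some pair has outcome (ii). To see this, fix an embedding, give weight one to one vertex of each subtree, and apply Lemma~\ref{lem:LT} to $\Gamma$. The resulting set of at most $w$ vertices misses at least $k-w>2k/3$ of the subtrees. These cannot all lie in one component, so (i) fails for two of them.

Add the set $T$ obtained for such a pair to $S$. The number of pairs in $U$ that lie in a common component of $C-S$ drops by at least $\mu^2$. This can happen at most $|U|^2/\mu^2\le16k^2D^4$ times, so $|S|\le s$.
\end{proof}

We say that an edge of $G'$ \emph{leaves} $\Gamma$ if exactly one of its ends lies in $\Gamma$.

\begin{lemma}\label{lem:sweep}
There is an absolute constant $\kappa$ such that some sequence of queries and completions, called a \emph{sweep}, has the following properties.
\begin{itemize}
\item[(i)] Each operation adds at most $(\ell D)^\kappa$ edges, all in $G'$ and all with an end in $\Gamma$.
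\item[(ii)] At every moment, all but at most $(\ell D)^\kappa$ of the edges added so far either have two complete ends or leave $\Gamma$.
\item[(iii)] At the end, every vertex of $\Gamma$ is known and complete.
\end{itemize}
This remains true if $K$ is also enlarged in other ways between the operations.
\end{lemma}

\begin{proof}
Let $b=2D\ell s$. Complete $r$, put $Z=\{r\}$, and apply the following recursive procedure to $\Gamma-r$. Its input is a nonempty region $C$ with $|\partial C|\le b$.
\begin{enumerate}
\item Complete the vertices of $\partial C$. Make depth queries for them and for their neighbors in $G'-Z$. The set $U$ of vertices of $C$ with a neighbor in $\partial C$ is now a fixed known set, and $|U|\le Db$.
\item Obtain $S$ from Lemma~\ref{lem:split} and make depth queries for its vertices. Let $S^+$ consist of the vertices of $C$ on their descending paths. Then $S\subseteq S^+$ and $|S^+|\le\ell s$.
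\item Complete the vertices of $S^+$ and make depth queries for their neighbors in $G'-Z$. Put $T=\partial C\cup S^+$. Use path queries to partition the neighbors of $T$ in $C-T$ by components of $C-T$.
\item Add $T$ to $Z$, and apply the procedure to the components of $C-T$, one after another.
\end{enumerate}
The enlarged set $Z$ has the required properties, and each component of $C-T$ is a region. Its frontier consists of at most $b/2$ vertices of $U$ and at most $D\ell s=b/2$ neighbors of $S^+$. So the recursive calls are legitimate. Work inside one component does not change the others.

The vertices of minimum depth in $C$ belong to $\partial C$. Thus the minimum depth increases along nested calls, and at most $\ell$ calls are active at any time. By induction, when the call for $C$ ends, all of $C$ has been moved to $Z$. This proves (iii).

By \eqref{eq:cost} and Lemma~\ref{lem:split}, the number of edges added in steps 1--3 of one call is bounded by a fixed polynomial in $\ell$ and $D$. Each of them has one end in $C$, and its other end is in $C\cup Z$ or outside $\Gamma$. Hence only active calls contribute exceptional edges in (ii), and (i) and (ii) follow. The final assertion holds because enlarging $K$ preserves everything that was true for all embeddings.
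\end{proof}

\subsection{Exploring the whole graph}\label{sub:stages}

Let $\ell_0=\lceil2\varepsilon^{-1}\log(3n)\rceil+2$. An \emph{anchor} is a rooted connected subgraph of $G'$ with exactly $\lceil\varepsilon n\rceil$ edges in which every vertex is within distance $\ell_0$ of the root.

\begin{lemma}\label{lem:radius}
There is an integer $\ell\ge\ell_0$ with $\ell=O(\varepsilon^{-4}\log n)$ such that, for every anchor, at most $\varepsilon^2n$ edges of $G'$ leave the ball of radius $\ell$ about its root.
\end{lemma}

\begin{proof}
Take a maximal family of vertex-disjoint anchors, with roots $c_1,\dots,c_t$, where $t\le3/\varepsilon$. The root of any anchor is within distance $2\ell_0$ of some $c_i$. An edge leaving its ball of radius $\ell$ therefore has an end in the shell
\[
\{v:|\operatorname{dist}_{G'}(c_i,v)-\ell|\le2\ell_0\}.
\]
Let $\ell$ range over the first $\lceil18\varepsilon^{-3}\rceil$ positive multiples of $5\ell_0$. For each $i$ the corresponding shells are disjoint, so the degree sums of all the shells add up to at most $18n/\varepsilon$. For some $\ell$, the $t$ shells have total degree at most $\varepsilon^2n$.
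\end{proof}

Fix this $\ell$. Since $\ell D\le n^{13a}$, the choice $a=1/(13\kappa+1)$, with $\kappa\ge1$, ensures that $(\ell D)^\kappa\le\varepsilon n$. Starting from the initial graph $K$, we proceed in three phases.

\medskip\noindent\textbf{Phase 1.}
As long as some embedding admits an anchor with no known edge, add such an anchor and sweep the ball of radius $\ell$ about its root. There are at most $3/\varepsilon$ sweeps, and each one completes all vertices of its anchor.

\medskip\noindent\textbf{Phase 2.}
As long as $G'$ has an unknown edge, perform the following \emph{round}. Add one such edge, and let $E_1$ consist of it. Given $E_j$, complete all ends of its edges, and let $E_{j+1}$ be the set of edges added in doing so. End the round as soon as
\[
|E_{j+1}|\le\varepsilon\bigl(|E_1|+\dots+|E_j|\bigr).
\]
If the round ends at $j$, then $(1+\varepsilon)^{j-1}\le3n$, so $j+1\le\ell_0$. The edges of the round thus form a connected graph of radius at most $\ell_0$. It contains no anchor, since Phase 1 has ended. So a round adds fewer than $\varepsilon n$ edges.

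\medskip\noindent\textbf{Phase 3.}
Add the remaining vertices one at a time. They are isolated in $G'$, and hence complete.

\medskip
A \emph{step} is the choice of the initial graph, the addition of an anchor, one operation of a sweep, one round, or the addition of a vertex in Phase 3. After each step, we go through the newly known vertices $v\notin X$. For each, we choose an embedding that maximizes the number of neighbors of $v$ in $X$, and add the edges to them. The graph obtained is called a \emph{stage}. In a stage, every complete vertex is closed.

\begin{lemma}\label{lem:stages}
The stages have the following properties.
\begin{itemize}
\item[(i)] The first stage has $O(\eta)$ edges, consecutive stages differ by $O(\eta)$ edges, and the last stage has at least $e(G)-3|X|$ edges.
\item[(ii)] Every stage $K$ has $O(\eta)$ open vertices, none of them isolated. The sum of $d_K(v)$ over the open vertices $v\notin X$ is $O(\eta)$.
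\end{itemize}
\end{lemma}

\begin{proof}
A step adds $O(\eta)$ edges and vertices. By the bipartite planar bound, the new vertices send $O(\eta)$ edges to $X$. At the end, only edges inside $X$ can be missing. This proves (i).

Call an edge of $K-X$ \emph{loose} if it has an incomplete end. A loose edge is of one of the following types:
\begin{itemize}
\item an edge of the current anchor, or an exceptional edge of the current sweep in Lemma~\ref{lem:sweep}(ii);
\item an edge leaving the ball of one of the at most $3/\varepsilon$ sweeps;
\item an edge in the last set $E_{j+1}$ of a round.
\end{itemize}
Each type accounts for $O(\varepsilon n)$ edges, using Lemma~\ref{lem:radius} for the second. An open vertex belongs to the initial graph or is an end of a loose edge, so there are $O(\eta)$ open vertices. An edge at an open vertex outside $X$ is loose or goes to $X$. The bipartite planar bound now gives (ii).
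\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
If the first stage has more than $m$ edges, then $m=O(\eta)$ and any $m$ edges will do. Otherwise take the last stage with at most $m$ edges, identify it with a subgraph of $G$, and add $O(\eta)$ arbitrary edges to reach exactly $m$. Closed vertices stay closed, so there are $O(\eta)$ open vertices.
\end{proof}

\section{Proof of Theorems~\ref{thm:planar} and~\ref{thm:low}}\label{sec:planar}

\subsection{From stages to drawings}

For a stage $K$, let $e_X(K)$ be the number of its edges with an end in $X$.

\begin{lemma}\label{lem:draw}
If a stage $K$ has at least $n$ edges, then $\sat(G)\le e(K)+e_X(K)+O(\eta)$.
\end{lemma}

\begin{proof}
Any drawing of $K$ has at least $e(K)-v(K)+2>n-v(K)$ faces. Put $n-v(K)$ new isolated vertices in distinct faces, and saturate. Let $U$ be the set of open vertices of $K$. No added edge meets a closed vertex or joins two new vertices. At most $3|U|$ added edges lie within $U$. A vertex $u\in U$ is incident with at most $d_K(u)$ faces of $K$, so it is joined to at most $d_K(u)$ new vertices. By Lemma~\ref{lem:stages}(ii), the number of added edges is at most
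\[
3|U|+\sum_{u\in U}d_K(u)\le e_X(K)+O(\eta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:general}
We have $\sat(G)\le2n-\min\{e(G'),n/5\}+O(\eta)$. If $X=\emptyset$, then $\sat(G)\le n+O(\eta)$.
\end{lemma}

\begin{proof}
If no stage has at least $n$ edges, then $e(G)\le n+3|X|$ and both bounds hold. Otherwise let $K$ be the first such stage, so that $e(K)=n+O(\eta)$. Lemma~\ref{lem:draw} gives the second bound at once. With $y=e(K-X)$, it also gives $\sat(G)\le2n-y+O(\eta)$.

If $y=e(G')$, we are done. If not, Phase 3 has not begun, so $K$ has at most $2y+O(\eta)$ vertices. Then $e_X(K)\le4y+O(\eta)$, and hence $y\ge n/5-O(\eta)$.
\end{proof}

The second bound proves Theorem~\ref{thm:low}.

\subsection{Hiding vertices of large degree}

By a \emph{big star} we mean a copy of $K_{1,D+1}$. Fix a largest family $\mathcal S$ of vertex-disjoint big stars in $G$. Centers of big stars lie in $X$, so any disjoint family of them covers $O(\eta)$ vertices.

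\begin{obs}\label{obs:stars}
The following statements hold.
\begin{itemize}
\item[(i)] A subgraph of $G$ of maximum degree at most $D$ has at most $\eta$ edges outside $G'$.
\item[(ii)] Given a graph that embeds in $G$, add to it as many disjoint big stars as possible, subject to the result still embedding in $G$. Under every embedding of the result, the uncovered vertices induce a graph of maximum degree at most $D$.
\item[(iii)] Suppose $H$ embeds in $G$ and $j\in\{1,2\}$. Let $Y\subseteq H$ contain $|\mathcal S|-j$ disjoint big stars, and let $W$ be a set of $j$ vertices of $H-V(Y)$ with at least $3D+4$ common neighbors in $H-V(Y)$. Then $H-V(Y)-W$ has maximum degree at most $D$.
\end{itemize}
\end{obs}

\begin{proof}
Part (i) holds because $D|X|\le\eta$, and part (ii) follows from maximality. In (iii), a big star in $H-V(Y)-W$ would miss at least $2D+2$ of the common neighbors. These give $j$ more big stars centered in $W$, for a total of $|\mathcal S|+1$.
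\end{proof}

Let $d_1\ge d_2\ge\cdots$ be the degrees of $G$, attained by vertices $x_1,x_2,\dots$.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Suppose $\sat(G)\ge2n-3$. Lemma~\ref{lem:general} gives $e(G')=O(\eta)$, and hence $e(G)\le2n+O(\eta)$. By Observation~\ref{obs:stars}(i), every subgraph of maximum degree at most $D$ has $O(\eta)$ edges. We consider three drawings in turn.

Since $e(G)\ge2n-3$, the graph $G$ contains a triangle. Add big stars to a triangle as in Observation~\ref{obs:stars}(ii). Draw the stars inside the triangle and all other vertices outside it, and saturate. Only $O(\eta)$ edges avoid the triangle, so $d_1+d_2+d_3\ge2n-O(\eta)$. By inclusion--exclusion, some two vertices $u,u'$ among $x_1,x_2,x_3$ have at least $n/4$ common neighbors.

Let $Y$ be the union of the members of $\mathcal S$ that avoid $u$ and $u'$. There is a $K_{2,3D+4}$ with smaller class $\{u,u'\}$ that is disjoint from $Y$. Draw it, put $Y$ in one face and all other vertices in another, and saturate. The edges meeting $Y$ lie in a quadrilateral with $O(\eta)$ vertices inside, so there are $O(\eta)$ of them. By Observation~\ref{obs:stars}(iii), only $O(\eta)$ other edges avoid $u$ and $u'$. Thus $d_1+d_2\ge2n-O(\eta)$. It follows that
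\[
d_1,d_2\ge n-O(\eta),\qquad e(G-x_1-x_2)=O(\eta),\qquad d_3=O(\eta).
\]

Suppose that $G-x_i$ contains a cycle, where $i\in\{1,2\}$. Its length is at most $e(G')+2|X|=O(\eta)$, so there is a $K_{1,d_3+1}$ centered at $x_i$ and disjoint from it. Draw this star inside the cycle and all other vertices outside it, and saturate. The center has degree $O(\eta)$ in the drawing, and every embedding maps it to $x_1$ or $x_2$. The drawing therefore has at most $n+O(\eta)$ edges, a contradiction.

So $G-x_1$ and $G-x_2$ are forests, and $2n-3\le e(G)\le n-2+d_i$ for $i=1,2$. This forces $d_1=d_2=n-1$ and $e(G)=2n-3$. Hence $G=K_{1,1,n-2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tri}}\label{sec:tri}

In this section $G$ is maximal planar, with a fixed drawing in which all faces are triangles.

\subsection{Proof when some face avoids \texorpdfstring{$X$}{X}}

We first show that Phase 1 produces few edges at $X$.

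\begin{lemma}\label{lem:phase1}
Every stage $K$ reached by the end of Phase 1 satisfies $e_X(K)\le e(K)/3+O(\eta)$.
\end{lemma}

\begin{proof}
Fix an embedding of $K$. Any $t$ vertices of $G$ meet at least $3n-6-3(n-t)=3t-6$ edges. Applying this to the closed vertices gives $v(K)\le e(K)/3+O(\eta)$. It suffices to show that only $O(\eta)$ vertices of $K-X$ have two or more neighbors in $X$. Indeed, these then send $O(\eta)$ edges to $X$, and so $e_X(K)\le v(K)+O(\eta)$.

All but $O(\eta)$ vertices of $K$ lie in the balls of radius $\ell$ about the roots of the anchors added so far. Consider one such ball. To each of its vertices with at least two neighbors in $X$, assign one pair of those neighbors. The assigned pairs form a planar graph on $X$, so there are at most $3|X|$ of them.

Fix a pair $\{x,x'\}$. In a breadth-first spanning tree of the ball, take the minimal subtree containing the vertices assigned to this pair. If it had three leaves, then these leaves, the rest of the subtree, $x$, and $x'$ would give a $K_{3,3}$ minor. So it is a path, and it has at most $2\ell+1$ vertices. Summing over pairs and balls, and using $|X|\le6n/D$, we get $O(\varepsilon^{-1}\ell|X|)=O(n^{1-2a}\log n)=O(\eta)$ vertices.
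\end{proof}

\begin{lemma}\label{lem:face}
If some face of $G$ has no vertex in $X$, then $\sat(G)\le4n/3+O(\eta)$.
\end{lemma}

\begin{proof}
If a stage with at least $n$ edges occurs in Phase 1, apply Lemmas~\ref{lem:draw} and~\ref{lem:phase1} to the first one. Otherwise, let $K$ be the stage at the end of Phase 1, identified with a subgraph of $G$. Let $K^*$ be the union of $K$ with a facial triangle $\tau$ that avoids $X$. Draw $K^*$ as it is drawn in $G$, so that $\tau$ bounds a face.

Now run Phases 2 and 3 from $K^*$, with $G''=G-V(K^*)$ in place of $G'$ and without adding edges to $X$. The graph $G''$ depends on the embedding, but completing a vertex by maximizing its degree in $G''$ works as before. Each round still adds fewer than $\varepsilon n$ edges, because $G''$ is a subgraph of $G'$ containing no anchor. We obtain a growing graph $J$ that is disjoint from $K^*$. Stop after the first round for which $e(K^*)+e(J)\ge n$, or after Phase 3 if there is no such round.

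In both cases $e(K^*)+e(J)\le n+O(\eta)$. An edge of $J$ with an end that is incomplete in $G''$ belongs to the last set of its round, so there are $O(\eta)$ such edges. Draw $J$ in the face bounded by $\tau$. If any vertices remain, then the drawing has at least $n$ edges, and we put these vertices in distinct faces. Saturate the drawing.

At most $3D$ added edges meet $\tau$, since its vertices are mapped outside $X$. The other added edges lie strictly on one side of $\tau$. On the side of $K$, the count in Lemma~\ref{lem:draw} bounds their number by $e_X(K)+O(\eta)\le n/3+O(\eta)$. On the side of $J$ they are mapped to edges of $G''$, so they avoid the complete vertices of $J$, and the same count gives $O(\eta)$.
\end{proof}

\subsection{Proof when every face meets \texorpdfstring{$X$}{X}}

\begin{obs}\label{obs:half}
If a set $W$ meets every face of $G$ and $v\notin W$, then at least half of the neighbors of $v$, and hence at least two, lie in $W$.
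\end{obs}

Indeed, of any two consecutive neighbors of $v$, at least one is in $W$. For the rest of this subsection, assume that every face meets $X$. There are at most $2n$ edges between $X$ and $V(G')$, so
\[
\sum_{v\notin X}\max\{d_{G'}(v)-2,0\}\le\sum_{v\notin X}\bigl(|N_G(v)\cap X|-2\bigr)\le2|X|.
\]
Together with Observation~\ref{obs:stars}(i), this gives the following property.
\begin{itemize}
\item[$(*)$] Every subgraph of $G$ of maximum degree at most $D$ can be reduced to maximum degree at most $2$ by deleting $O(\eta)$ edges.
\end{itemize}

\begin{lemma}\label{lem:fan}
Let $F$ be a graph with $q\ge0$ vertices such that the disjoint union of $F$ and a triangle embeds in $G$. Let $d$ be the largest degree occurring in $G-\phi(V(F))$, over all embeddings $\phi$ of $F$. Then
\[
\sat(G)\le n+d/2+O(q+\eta).
\]
\end{lemma}

\begin{proof}
Let $\xi=q+(D+2)(|\mathcal S|+1)=O(q+\eta)$. Suppose first that $d\le10\xi$. Add big stars to the union of $F$ and a triangle as in Observation~\ref{obs:stars}(ii). Draw $F$ and the stars inside the triangle and all other vertices outside it, and saturate. There are $O(\xi)$ edges on or inside the triangle, and at most $3d$ from the triangle to the outside. By $(*)$, the outside vertices span at most $n+O(\eta)$ edges, as required.

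Now suppose $d>10\xi$, and let $t=\lfloor d/2\rfloor$. Take a copy of $F$ and a vertex $x$ of degree $d$ in its complement. Let $Y$ be the union of this copy and the members of $\mathcal S$ that avoid $x$, so $v(Y)<\xi$. The neighbors of $x$ form a cycle around $x$. From this cycle we can choose a union $R$ of at most $\xi$ disjoint paths that avoids $Y$ and has exactly $t$ vertices.

Draw $R$ and all edges from $x$ to $R$ as they are drawn in $G$. This creates at least $t-\xi$ triangular faces. Put $Y$ in one of them, a single new vertex in each of $t-\xi-2$ others, and all remaining vertices in one more. There are enough vertices for this, since $1+t+v(Y)+(t-\xi-2)\le d<n$. Saturate, and call the result $H$.

At most $O(\xi)$ edges of $H$ meet $Y$. Since $Y$ contains $F$, at most $d$ other edges meet $x$. By Observation~\ref{obs:stars}(iii) and $(*)$, deleting $O(\eta)$ edges from $H-V(Y)-x$ leaves a graph $H'$ of maximum degree at most $2$. It contains $t-O(q+\eta)$ edges of $R$, so only $O(q+\eta)$ of its edges leave $V(R)$. The $t-\xi-2$ vertices placed singly have no neighbors in $H'$ outside $R$. Hence $e(H')\le n-t+O(q+\eta)$, and $e(H)\le d+n-t+O(q+\eta)$.
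\end{proof}

\begin{lemma}\label{lem:stable}
There is an absolute constant $c>0$ such that if $G-x_1-x_2$ contains a triangle, then $\sat(G)\le(3/2-c)n$.
\end{lemma}

\begin{proof}
We use the following remark. If $d_G(x)>(1-\theta)n$, then every copy of $K_{2,\lceil\theta n\rceil+3}$ contains $x$ in its smaller class. Otherwise, $x$ would be adjacent to three vertices of the larger class, giving a $K_{3,3}$.

Let $\gamma>0$ be a sufficiently small absolute constant. We apply Lemma~\ref{lem:fan}. If $d_1\le(1-\gamma^2)n$, take $F$ to be empty. This gives $\sat(G)\le(3/2-\gamma^2/2)n+O(\eta)$. So assume $d_1>(1-\gamma^2)n$. In each of the following cases, $F$ can be found at $x_1$ and $x_2$, disjoint from a triangle of $G-x_1-x_2$.
\begin{itemize}
\item If $d_2\le3\gamma^2n$, let $F=K_{1,d_2+1}$. Every copy contains $x_1$, so $d\le d_2$ and $\sat(G)\le n+O(\gamma^2n+\eta)$.
\item If $3\gamma^2n<d_2\le(1-\gamma)n$, then $x_1$ and $x_2$ have more than $2\gamma^2n$ common neighbors. Let $F=K_{2,\lceil\gamma^2n\rceil+3}$. Every copy contains $x_1$, so $d\le d_2$ and $\sat(G)\le(3/2-\gamma/2)n+O(\gamma^2n+\eta)$.
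\item If $d_2>(1-\gamma)n$, let $F=K_{2,\lceil\gamma n\rceil+3}$. Every copy contains $x_1$ and $x_2$. Any other vertex is adjacent to at most two of their common neighbors, so $d\le2\gamma n+2$ and $\sat(G)\le n+O(\gamma n+\eta)$.
\end{itemize}
Since $\gamma$ is small and $\eta=o(n)$, the lemma follows.
\end{proof}

\subsection{The two exceptional graphs}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
We may take $c<1/6$. By Lemmas~\ref{lem:face} and~\ref{lem:stable}, we have $\sat(G)\le(3/2-c)n$ unless $G_0=G-x_1-x_2$ is triangle-free. In that case $\{x_1,x_2\}$ meets every face. By Observation~\ref{obs:half}, every vertex of $G_0$ is adjacent to both $x_1$ and $x_2$, and $G_0$ has maximum degree at most $2$.

If $x_1x_2$ is an edge, then $G_0$ has $n-3$ edges. A cycle in $G_0$ would give a $K_5$ minor, so $G_0$ is a path. If $x_1x_2$ is not an edge, then $G_0$ has $n-2$ edges and is a union of cycles. A second cycle would give a $K_5$ minor, so $G_0$ is a single cycle. Thus $G$ is one of the two graphs in the statement.

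For either graph, let $t=\lceil(n-3)/2\rceil$. Draw a fan consisting of a path $R$ on $t$ vertices and a vertex $x$ joined to all of them. It has $t$ faces. Put a disjoint triangle in one triangular face. Put the other $n-t-4\le t-1$ vertices in distinct other faces, and saturate.

Fix an embedding of the result in $G$. All vertices of $G_0$ have degree at most $4$ in $G$, so $x$ is mapped to $x_1$ or $x_2$. Some vertex $x'$ of the triangle is mapped to the other one. At most $n-1$ edges meet $x$, and at most four more meet $x'$. The remaining edges form a graph of maximum degree at most $2$. They comprise the $t-1$ edges of $R$, at most two further edges at the ends of $R$, and one edge of the triangle. Therefore
\[
\sat(G)\le(n-1)+4+(t+2)\le\frac32n+4.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conc}

For large $n$, the maximum of $\sat(G)$ over maximal planar graphs lies between $3n/2-3$ and $3n/2+4$. We have not determined the exact value, but Theorem~\ref{thm:tri} reduces this to the study of two explicit graphs.

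We expect that only vertices of linear degree can push the plane-saturation number above $n+o(n)$.

\begin{conjecture}
Planar graphs on $n$ vertices with maximum degree $o(n)$ satisfy $\sat(G)\le n+o(n)$.
\end{conjecture}

Theorem~\ref{thm:sep} makes no reference to drawings, and it raises questions of its own. Square grids show that $\Omega(\sqrt n)$ open vertices can be necessary.

\begin{question}
What is the optimal bound on the number of open vertices in Theorem~\ref{thm:sep}? Is it $O(n^{1-\delta})$ for some $\delta>0$, with no assumption on the degrees?
\end{question}

The proof of Lemma~\ref{lem:pair} relies on the absence of a $K_{3,3}$ minor, and not just on the existence of small separators.

\begin{question}
Does Theorem~\ref{thm:sep} hold, with $o(n)$ open vertices, in every proper minor-closed class of graphs?
\end{question}

\end{document}
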